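\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage{hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\dd{\mathrm{d}}
\def\V{\mathrm{V}}
\def\E{\mathrm{E}}
\def\one{{\bf 1}}
\def\cP{\mathcal{P}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}

\title{Four-vector and four-scalar Dirac equations: global equivalence without causality conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In a curved spacetime, the Dirac wave function may be a quadruplet of scalars or a four-vector, and the Dirac Lagrangian may be built with any connection. Arminjon and Reifler showed that a similarity transformation trades one connection for another near a spacelike slice of a suitable chart. We prove that this can be done on the whole manifold, with no condition on its causal structure. The result holds in every dimension $n\ge2$ and every signature, on compact and non-compact manifolds. The transformation is smooth and can be taken uniformly close to any given one. In particular, the standard Dirac equation, with any tetrad field, is globally equivalent to a four-vector equation with the Levi-Civita connection, even if there are closed timelike curves. In the stationary case the transformation can be taken time-independent, so that it intertwines the Hamiltonians. The equations concerned are the Euler--Lagrange equations of the Dirac Lagrangian. An example shows that their special ``normal'' form cannot always be kept globally.
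\end{abstract}

\section{Introduction}

Fock \cite{Fock} and Weyl \cite{Weyl} extended Dirac's equation to a curved spacetime by treating the components of the wave function as scalars and by building a spin connection from a tetrad field. Arminjon and Reifler \cite{AR} placed this Dirac--Fock--Weyl ({\it DFW}) equation in a larger family. There the wave function is either a quadruplet of scalars ({\it QRD}) or a complex four-vector ({\it TRD}), the connection is arbitrary, and the Dirac matrices are subject only to
\be\label{Clifford}
\gamma^\mu\gamma^\nu+\gamma^\nu\gamma^\mu=2g^{\mu\nu}\,\one .
\ee
Two classes stand out: QRD--0, whose connection matrices vanish, and TRD--1, whose connection is that of Levi-Civita.

Their main result (Theorems 2 and 3 of Ref.~\cite{AR}) is the following. Suppose that a chart covers a slab $[-T,T]\times{\sf R}^3$, with $g_{00}>0$ and $(g_{jk})$ negative definite. Then, on some neighbourhood of the slice $t=0$, a change of unknown $\Psi=S\widetilde\Psi$ turns a Dirac equation with one connection into a Dirac equation with any other. Thus DFW becomes a TRD--1 equation on that neighbourhood. The matrix $S$ is found by solving a linear hyperbolic system, starting from $S=\one$ at $t=0$. This method needs a Cauchy problem, and it stops where $\det S$ vanishes. Ref.~\cite{AR} names the G\"odel spacetime as one that its hypotheses exclude.

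The same authors later reduced any Dirac equation, near each point, to a QRD--0 equation of normal form \cite{AR2}. They noted that the reduction of a normal equation is global whenever four pointwise independent solutions of the massless equation are available. In a related direction, Capoferri, Saveliev and Vassiliev \cite{CSV} determined when two given two-component first order Lagrangians on a four-manifold differ by a global ${\sf GL(2,C)}$ transformation. In our problem only the connection of the second equation is given, and its Dirac matrices have to be found.

The aim of this paper is to remove the restriction to a neighbourhood, the chart, and the conditions on the metric. We will prove that {\it on any pseudo-Riemannian manifold of dimension at least two, any Dirac equation is globally equivalent to a Dirac equation with any prescribed connection.} Ref.~\cite{AR} also shows that its local transformation preserves the normal form of the equation. That additional property is false globally, as we will see on an example.

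We solve no evolution equation. The equality of the two Lagrangians is an underdetermined quadratic system for $S$. Its linearization is characteristic along the light cone, and at $S=\one$ in flat space it has no differential right inverse. However, the flat system has exact solutions $S=\one+\gamma^\mu\partial_\mu\phi$ with an {\it arbitrary} real function $\phi$, and we prove that for generic $\phi$ the linearization at such a solution does have a differential right inverse. A differential operator propagates nothing, so causality plays no role. Since any manifold is nearly flat on a small scale, a rapidly varying $\phi$ gives an approximate solution, which can be corrected to an exact one.

Several tools are borrowed. The inversion of an underdetermined operator by linear algebra on the jets of its transpose is due to Gromov (\cite{Gromov}, Section 2.3.8); see Refs.~\cite{DeLeo,IMOT} for later work on such operators. The codimension argument in Section \ref{Flat} is a standard one in singularity theory \cite{Tougeron}. Achieving transversality on a fine net of balls, one colour at a time, is Donaldson's device \cite{Donaldson}. The final correction is a Nash--Moser iteration \cite{Nash,SaintRaymond}.

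Section \ref{Framework} fixes the framework. Section \ref{Similarities} derives the equation for $S$ and a criterion for inverting its linearization. Section \ref{Flat} verifies that criterion for constant coefficients. The equivalence theorems are stated and proved in Section \ref{Relations}. Two appendices supply the charts and the iteration.

\section{The Dirac equations considered}\label{Framework}

\subsection{The geometrical framework}

All fields are smooth. Let V be a connected $n$-dimensional manifold without boundary, with a metric $g$ of any signature. Let $\eta$ be the diagonal matrix with entries $\pm1$ of that signature. Let E be a complex vector bundle of rank $N$ over V. {\it Coefficient fields} $(\gamma,A)$ on E consist of a section $\gamma$ of $\mathrm{TV}\otimes End(\E)$ obeying (\ref{Clifford}), and of a nondegenerate Hermitian form $(\psi,\psi')=\Psi^\dagger A\Psi'$ such that the matrices $A\gamma^\mu$ are Hermitian. For an endomorphism $Y$ and a covector $\xi$ we write
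\be
\overline Y\equiv A^{-1}Y^\dagger A,\qquad \slashed\xi\equiv\gamma^\mu\xi_\mu .
\ee
The bar is an antilinear involution that reverses products, and $\overline{\gamma^\mu}=\gamma^\mu$.

Given any connection $D_\mu=\partial_\mu+\Gamma_\mu$ on E and a real mass $m$, the Dirac Lagrangian is
\be\label{Lagrangian}
L=\frac i2\left[(\psi,\gamma^\mu D_\mu\psi)-(\gamma^\mu D_\mu\psi,\psi)\right]-m(\psi,\psi).
\ee
By a {\it Dirac equation} we mean the Euler--Lagrange equation of $\sqrt{|g|}\,L$. This is the general, or ``modified'', equation of Ref.~\cite{AR}:
\be\label{Dirac}
\cD\Psi=-im\Psi,\qquad \cD\equiv\gamma^\mu D_\mu+\tfrac12A^{-1}\big(D_\mu(A\gamma^\mu)\big).
\ee
It is called {\it normal} if $D_\mu(A\gamma^\mu)=0$.

To measure sizes, we fix a Riemannian metric $h$ on V and a positive Hermitian metric on E which are {\it adapted} in the following sense. Each tangent space has a basis, orthonormal for both $g$ and $h$, for which $\gamma^\mu$ and $A$ are unitary matrices in any unitary basis of the fiber. Such metrics exist (Appendix \ref{Charts}). We write $|Y|$ for the operator norm.

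\subsection{Special classes}

Let V be a four-dimensional spacetime with a global tetrad field. By Geroch's theorem \cite{Geroch}, every non-compact spacetime with a spinor structure has one. The QRD equations live on $\V\times{\sf C}^4$ and the TRD equations on $\mathrm{T}_{\sf C}\V$. The classes QRD--0, TRD--0 and TRD--1 are defined by the trivial, teleparallel and Levi-Civita connections respectively, with arbitrary coefficient fields. The DFW equation is the QRD equation with $\gamma^\mu=a^\mu_{\ \alpha}\gamma^{\natural\alpha}$, constant $A$, and the spin connection. Here $a^\mu_{\ \alpha}$ is the tetrad and the $\gamma^{\natural\alpha}$ are constant Dirac matrices. The DFW equation is normal \cite{AR}.

\section{Local similarity transformations}\label{Similarities}

\subsection{The equation for the similarity}

Let $\E'$ be a vector bundle with a connection $D'$. A {\it local similarity} is a bundle isomorphism $S:\E'\to\E$; the word ``local'' only means that $S$ depends on the point. It defines on $\E'$ the fields
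\be\label{tilde}
\widetilde\Psi=S^{-1}\Psi,\qquad\widetilde\gamma^\mu=S^{-1}\gamma^\mu S,\qquad\widetilde A=S^\dagger AS .
\ee
Let $L'$ and $\cD'$ be built from $(\widetilde\gamma,\widetilde A)$ and $D'$. The two Dirac equations are {\it equivalent through $S$} if $\cD S=S\cD'$ as operators. Then $S$ maps solutions bijectively to solutions, and it preserves the current $\Psi^\dagger A\gamma^\mu\Psi$.

Take $\E'=\E$. Substituting $\psi=S\widetilde\psi$ into (\ref{Lagrangian}) gives
\be\label{difference}
L(S\widetilde\psi)-L'(\widetilde\psi)=\big(\widetilde\psi,Q(S)\widetilde\psi\big),
\ee
where
\begin{align}
Q(S)&\equiv\frac i2\left(\overline S\,\cP S-\overline{\cP S}\,S\right),\label{Q}\\
\cP S&\equiv\gamma^\mu\left(\partial_\mu S+\Gamma_\mu S-S\Gamma'_\mu\right).\label{P}
\end{align}
If $Q(S)=0$, the two actions coincide. The variation of the first is $2\,\mathrm{Re}\int(\delta\psi,(i\cD-m)\psi)\sqrt{|g|}\,\dd x$, and that of the second has the same form. Comparing them gives $\cD S=S\cD'$. So it suffices to find an everywhere invertible solution of $Q(S)=0$. Because $\overline{Q(S)}=Q(S)$, this is a system of $N^2$ real equations for $2N^2$ real unknowns. The proof in Ref.~\cite{AR} solves the stronger, determined system $\cP S=0$.

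From now on, $\cP$ may be any operator on the sections of $End(\E)$ with local expression
\be\label{Pgeneral}
\cP S=\gamma^\mu\partial_\mu S+\cK(S),
\ee
where $\cK$ is complex linear and of order zero. We keep the definition (\ref{Q}) of $Q$.

\subsection{Inverting the linearized equation}

We have $Q(S+Y)=Q(S)+Q'(S)Y+Q(Y)$, with
\be
Q'(S)Y=\frac i2\left(\Lambda Y-\overline{\Lambda Y}\right),\qquad\Lambda Y\equiv\overline S\,\cP Y-\overline{\cP S}\,Y .
\ee
The operators $\Lambda$ and $\Lambda^c:Y\mapsto\overline{\Lambda\overline Y}$ are complex linear. Choose a chart with coordinates $y^\mu$ and a frame field on E. Let a superscript $t$ denote the transpose for the bilinear pairing $\int\mathrm{tr}(HY)\,\dd y$, and put $\cL\equiv-(\Lambda^c)^t$ and $\cR\equiv-\Lambda^t$. Up to terms of order zero,
\be
\cL H=\gamma^\mu S\,\partial_\mu H+\dots,\qquad\cR H=(\partial_\mu H)\,\overline S\gamma^\mu+\dots
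\ee
For invertible $S$, define
\be\label{Rk}
W\equiv S^{-1}\gamma^\nu\partial_\nu\circ\cL,\qquad\cR_0\equiv\cR,\qquad\cR_{k+1}\equiv W\cR_k-\cR_kW .
\ee
By (\ref{Clifford}), the principal part of $W$ is the scalar operator $g^{\mu\nu}\partial_\mu\partial_\nu$. Hence $\cR_k$ has order at most $k+1$. This holds for all coefficient fields and all invertible $S$.

\paragraph{Definition.} {\it At a given point of the chart, and for $s\ge1$, let $T_s$ be the linear map that takes the $s$-jet of a complex matrix function $H$ to the $(s-1)$-jet of $\cL H$ together with the $(s-k-1)$-jets of $\cR_kH$, $0\le k<s$. We call $S$ $s$-free at that point if $T_s$ is injective.}

\medskip
The entries of $T_s$ are polynomials in $S^{-1}$, $A^{-1}$ and finitely many derivatives of $(S,\gamma,A,\cK)$ and their conjugates. So $s$-freeness is an open condition on a finite jet of these fields.\footnote{To have formulas defined on an open set of jets, discard the terms of order greater than $k+1$ in $\cR_k$. They vanish whenever (\ref{Clifford}) holds.}

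\paragraph{Lemma 1.} {\it Where $S$ is $s$-free, there is a real linear differential operator $G(S)$ such that $Q'(S)G(S)F=F$ whenever $\overline F=F$. Its order is bounded in terms of $s$. Its coefficients are fixed smooth functions of a finite jet of $(S,\gamma,A,\cK)$, defined on the set of $s$-free jets.}

\medskip\noindent{\it Proof.} By induction on (\ref{Rk}), each $\cR_k$ has the form $M\cL+M'\cR$ with differential operators $M,M'$. The matrix $(T_s^\dagger T_s)^{-1}T_s^\dagger$ is a left inverse of $T_s$. Its rows that return the value of $H$ give an operator identity $\mathrm{Id}=M_1\cL+M_2\cR$. Transposing it, we get
\be
F=\Lambda^cY_1+\Lambda Y_2,\qquad Y_j\equiv-M_j^tF .
\ee
If $\overline F=F$, add this equation to its image under the bar. With $Y=\overline{Y_1}+Y_2$, the sum is $2F=\Lambda Y+\overline{\Lambda Y}$. Thus $G(S)F\equiv-iY$ satisfies $Q'(S)G(S)F=F$. The other assertions follow from these formulas. Q.E.D.

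\section{The case of constant coefficients}\label{Flat}

In this section $n\ge2$, $g=\eta$, the matrices $\gamma^\mu$ and $A$ are constant, and $\cK=0$. For a real function $\phi$ on ${\sf R}^n$ put
\be
v\equiv\gamma^\mu\partial_\mu\phi,\qquad w\equiv\eta^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi,\qquad\rho\equiv\Box\phi\equiv\eta^{\mu\nu}\partial_\mu\partial_\nu\phi,
\ee
and take $S=S_\phi\equiv\one+v$. Where $w\ne1$, we have $S^{-1}=(\one-v)/(1-w)$. Since $\overline S=S$ and $\cP S=\rho\one$,
\be\label{exact}
Q(S_\phi)=0\qquad\mbox{for every real }\phi .
\ee
The transposed operators are
\begin{align}
\cL H&=\gamma^\mu\partial_\mu(SH)+\rho H=\gamma^\mu S\,\partial_\mu H+2\rho H,\label{Lflat}\\
\cR H&=\partial_\mu(HS)\gamma^\mu+\rho H=(\partial_\mu H)S\gamma^\mu+2\rho H.\label{Rflat}
\end{align}
We will show that $S_\phi$ is free for all jets of $\phi$ outside a set of large codimension. In Lemmas 2 and 3, jets are real, are taken at $y=0$, and satisfy $w(0)\ne1$. The {\it frozen principal part} of $\cL$ (or $\cR_k$) is its part of order $1$ (or $k+1$), with the coefficients evaluated at $0$.

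\paragraph{Lemma 2.} {\it Every finite jet of $\phi$ extends to a finite jet with the following property, for some integer $s_0$. Any nonzero homogeneous matrix polynomial annihilated by the frozen principal parts of $\cR_0,\dots,\cR_{s_0}$ has degree at most $s_0$.}

\medskip\noindent{\it Proof.} Put $\xi^\mu=\eta^{\mu\nu}\xi_\nu$. The principal symbol of $\cR_k$, obtained by replacing $\partial_\mu$ by $\xi_\mu$, is the right multiplication by
\be\label{mk}
m_k(y,\xi)=\left[(2\xi^\mu\partial_\mu)^kS\right]\slashed\xi .
\ee
For $k=0$ this is (\ref{Rflat}). Next, $W$ is $\Box$ plus a first order operator whose coefficients are left multiplications. These commute with right multiplications. So only $\Box$ contributes to the part of order $k+2$ of $[W,\cR_k]$, and (\ref{mk}) follows by induction.

Choose $n^2$ distinct integers $d_{\mu\nu}\ge2$ that exceed the order of the given jet. Extend the jet so that its homogeneous part of degree $d_{\mu\nu}$ is $(y^\mu)^{d_{\mu\nu}-1}y^\nu$. Repeated indices are not summed in the rest of this proof.

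Let $H$ be a polynomial annihilated by the frozen principal parts of the $\cR_k$ with $k<\max d_{\mu\nu}$. Consider the matrix polynomials in $\xi$ whose associated constant coefficient operators, acting by right multiplication, annihilate $H$. They form a right ideal $I$ that contains the corresponding $m_k(0,\xi)$. Taking $k=d-1$ with $d=d_{\mu\nu}$, we find
\be
\left[(d-1)(\xi^\mu)^{d-2}\xi^\nu\gamma^\mu+(\xi^\mu)^{d-1}\gamma^\nu\right]\slashed\xi\in I .
\ee
Use this first for $\nu=\mu$, then for $\nu\neq\mu$. For a fixed large $p$, it gives $(\xi^\mu)^p\gamma^\nu\slashed\xi\in I$ for all $\mu,\nu$. Since $m_0(0,\xi)=(\one+v(0))\slashed\xi\in I$, we also have $(\xi^\mu)^p\slashed\xi\in I$. Therefore
\be
2(\xi^\mu)^{p+1}\one=(\xi^\mu)^p\left(\gamma^\mu\slashed\xi+\slashed\xi\gamma^\mu\right)\in I .
\ee
Thus $\partial_\mu^{p+1}H=0$ for every $\mu$, and $\deg H\le np$. Take $s_0$ at least $np$ and at least $\max d_{\mu\nu}$. Q.E.D.

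\paragraph{Lemma 3.} {\it Every finite jet extends to a real polynomial $\phi$ for which $\cL H=\cR H=0$ has no nonzero formal power series solution at $0$.}

\medskip\noindent{\it Proof.} (i) {\it A universal relation.} Let $\mathbb A$ be the ring of complex polynomials in the derivatives of $\phi$, regarded as indeterminates. Let $\ell(Y)$ be one of the $N^2$ entries of a matrix $Y$. Consider the derivatives of order at most $q$ of $\ell(\cR H)$ and of the entries of $\cL H$. They are $(N^2+1)\binom{q+n}{n}$ linear forms over $\mathbb A$ in $N^2\binom{q+1+n}{n}$ derivatives of the entries of $H$. For large $q$ there are more forms than variables. Hence there is a nontrivial relation, valid for all $\phi$ and $H$:
\be\label{relation}
C(\cL H)+c\,\big(\ell(\cR H)\big)=0 .
\ee
Here $C$ and $c$ are differential operators with coefficients in $\mathbb A$; $C$ takes matrices to scalars and $c$ is scalar. Let $q$ now be the larger of their orders, and let $C_q(\xi)$, $c_q(\xi)$ be their symbols of order $q$. The terms of order $q+1$ in (\ref{relation}) give, for every matrix $Y$,
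\be\label{top}
C_q(\xi)\left(\slashed\xi SY\right)+c_q(\xi)\,\ell\left(YS\slashed\xi\right)=0 .
\ee
The matrix $\slashed\xi S$ is invertible over the field of fractions of $\mathbb A[\xi]$. So $c_q=0$ would force $C_q=0$, and we conclude that $c_q\ne0$.

Let $\Pi\in\mathbb A$ be the product of $\rho$ and of one nonzero coefficient of $c_q$ for each choice of $\ell$. As $\Pi\neq0$, it is nonzero on some real jet. Choose a real polynomial $\phi$ that has this jet at a point $y\ne0$ and has the given jet at $0$. For this $\phi$, the function $\rho$ and all the $c_q$ are nonzero elements of the integral domain ${\sf C}[[y]][\xi]$.

(ii) {\it Varying $\phi$.} Let $H$ be a formal solution for this $\phi$. Write (\ref{relation}) for the same $H$ and for $\phi+tf$, where $f$ is any polynomial. By (\ref{Lflat}) and (\ref{Rflat}), the coefficient of $t$ is
\[
C\big(2(\Box f)H+\gamma^\mu\gamma^\nu(\partial_\nu f)\partial_\mu H\big)+c\,\Big(\ell\big(2(\Box f)H+(\partial_\nu f)(\partial_\mu H)\gamma^\nu\gamma^\mu\big)\Big)=0 .
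\]
The left side is a linear differential operator in $f$ that annihilates every polynomial, so its coefficients vanish. Its symbol of order $q+2$, divided by $2\xi^2\equiv2\eta^{\mu\nu}\xi_\mu\xi_\nu$, gives
\be
C_q(\xi)(H)+c_q(\xi)\,\ell(H)=0 .
\ee
Multiply this by $\xi^2$ and subtract it from (\ref{top}) with $Y=S^{-1}\slashed\xi H$. The result is $c_q\,\ell(S^{-1}\slashed\xi HS\slashed\xi-\xi^2H)=0$. We may cancel $c_q$, and $\ell$ is arbitrary. Hence
\be\label{intertwine}
\slashed\xi\,HS=SH\,\slashed\xi\qquad\mbox{for all }\xi .
\ee

(iii) {\it Vanishing of $H$.} Put $a_\pm=\frac12(HS\pm SH)$. Multiplying (\ref{intertwine}) by $\slashed\xi$ on the left and on the right gives $HS\slashed\xi=\slashed\xi SH$. So $a_+$ commutes, and $a_-$ anticommutes, with every $\gamma^\mu$. The identity $S(HS)=(SH)S$ then reads $0=Sa_-+a_-S=2a_-$. Thus $SH=a_+$, and $(1-w)\cL H=0$ becomes
\be\label{last}
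\rho\,a_++\gamma^\mu\left[(1-w)\partial_\mu a_+-\rho\,(\partial_\mu\phi)\,a_+\right]=0 .
\ee
The brackets commute with all the Dirac matrices. The map $Y\mapsto\frac12\left(Y+\gamma^\nu Y(\gamma^\nu)^{-1}\right)$, with $\nu$ fixed, therefore preserves $\rho a_+$ and annihilates the terms with $\mu\ne\nu$. Since $n\ge2$, we can apply it to (\ref{last}) for two different values of $\nu$ in succession. This leaves $\rho a_+=0$. Hence $a_+=0$ and $H=0$. Q.E.D.

\medskip
Let $J^r$ be the vector space of $r$-jets of real functions of $n$ variables.

\paragraph{Proposition 1.} {\it Given $\eta$ and $N$, there are integers $s,r$ and a real algebraic set $Z\subset J^r$ of codimension greater than $n$ with the following property. For any constant $(\gamma,A)$, the field $S_\phi$ is $s$-free at each point where $w\ne1$ and the $r$-jet of $\phi$ is not in $Z$.}

\medskip\noindent{\it Proof.} Fix $\gamma$ first. By translation invariance we may work at $y=0$.

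(i) {\it An $s$-free field is $(s+1)$-free.} An element of $\ker T_{s+1}$ truncates to an element of $\ker T_s=0$. So it is a homogeneous polynomial of degree $s+1$ annihilated by the frozen principal parts. Its first derivatives are annihilated by them too, hence lie in $\ker T_s$, hence vanish.

(ii) {\it Every finite jet with $w\ne1$ extends to one that is $s$-free for large $s$.} Extend it by Lemma 2 and then by Lemma 3. For $s>s_0$, the lowest homogeneous part of a nonzero element of $\ker T_s$ is annihilated by the frozen principal parts of $\cR_0,\dots,\cR_{s_0}$. So its degree is at most $s_0$. The truncation maps $\ker T_{s+1}\to\ker T_s$ are therefore injective for $s>s_0$. As the dimensions are finite, these maps are bijective for large $s$. An element of $\ker T_s$ then extends to a formal solution of $\cL H=\cR H=0$, and is zero by Lemma 3.

(iii) {\it Codimension.} We use the following facts on real algebraic sets \cite{BCR}. Such a set has finitely many irreducible components. The product of an irreducible set with ${\sf R}^k$ is irreducible. A proper algebraic subset of an irreducible set has smaller dimension.

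Choose an increasing sequence $r(s)$ such that $T_s$ depends only on the $r(s)$-jet of $\phi$. Let $Z_s\subset J^{r(s)}$ be the Zariski closure of the set of jets that have $w\ne1$ and are not $s$-free. The entries of $T_s$ are polynomials in the jet and in $1/(1-w)$, so $Z_s$ contains no $s$-free jet. For $s'>s$, let $\pi:J^{r(s')}\to J^{r(s)}$ be the truncation. By (i), $Z_{s'}\subset\pi^{-1}(Z_s)$.

Each irreducible component $Z'$ of $Z_s$ contains a jet with $w\ne1$. By (ii), for large $s'$ the irreducible set $\pi^{-1}(Z')$ is not contained in $Z_{s'}$. Hence, unless $Z_s$ is already empty, $\mathrm{codim}\,Z_{s'}>\mathrm{codim}\,Z_s$ for large $s'$. Repeating this, we get $\mathrm{codim}\,Z_s>n$ for all large $s$.

Finally, (\ref{Lflat}) and (\ref{Rflat}) do not contain $A$, and $Z_s$ is unchanged when the $\gamma^\mu$ are conjugated by a constant matrix. The complex Clifford algebra is semisimple, so it has finitely many classes of $N$-dimensional representations. Take $s$ large enough for all of them, and let $Z$ be the union of their sets $Z_s$. Q.E.D.

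\section{Global relations between different classes of Dirac equations}\label{Relations}

\subsection{Existence of the similarity}

\paragraph{Theorem 1.} {\it Let $\dim\V\ge2$, let $(\gamma,A)$ be coefficient fields on $\E$, and let $\cP$ be any operator of the form (\ref{Pgeneral}). Let $\Phi$ be any section of $End(\E)$ with $\overline\Phi=\Phi$, and let $0<\delta<1$. Then there is a smooth section $S$ of $End(\E)$, defined on all of $\V$, such that}
\be
Q(S)=\Phi,\qquad|S-\one|\le\delta .
\ee

\noindent{\it Proof.} {\it Step 1: rescaling.} Take the function $\varepsilon>0$ and the charts $z$ of Lemma A (Appendix \ref{Charts}). For $0<\lambda<1/30$, use the coordinates $y=z/\lambda$, and write $B_a=\{|y|<a\}$. Replace $\gamma$, $\cP$, $\Phi$ by $\lambda\varepsilon\gamma$, $\lambda\varepsilon\cP$, $\lambda\varepsilon\Phi$. This does not change the equation $Q(S)=\Phi$, and (\ref{Clifford}) still holds, with the metric $(\lambda\varepsilon)^{-2}g$. {\it All constants below are independent of $\lambda$ and of the chart.}

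By Lemma A, in each chart and for each $k$,
\be\label{nearlyflat}
\big\|(\gamma,A,\cK,\Phi)-(\gamma_0,A_0,0,0)\big\|_{C^k(B_3)}\le C_k\lambda .
\ee
Here $(\gamma_0,A_0)$ are the values at the centre. They lie in the compact set of constant coefficients for $\eta$ that consist of unitary matrices. The derivatives of the changes of coordinates and frames are uniformly bounded at each order.

Choose a maximal set of points $X_i$ at mutual distances at least $1/2$ for the metric $(\lambda\varepsilon)^{-2}h$, and keep only the charts centred at these points. Their balls $B_1$ cover V. If the balls $B_3$ of the charts $i$ and $j$ meet, then $X_j$ has $|y|\le24$ in the chart $i$. Such points $X_j$ are at Euclidean distances at least $1/4$ from each other. So each ball $B_3$ meets fewer than $\nu$ others, where $\nu$ depends only on $n$. We can thus give the charts $\nu$ colours in such a way that balls $B_3$ of the same colour are disjoint.

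Let $\|\cdot\|_k$ be the supremum over $i$ of the $C^k(B_3)$ norms. There is a partition of unity $(\chi_i)$ with $\chi_i$ supported in the $i$-th ball $B_2$. There are also functions $\beta_i$, equal to $1$ on that ball and supported in $B_3$. We can take $\|\chi_i\|_k+\|\beta_i\|_k\le C_k$.

\medskip
{\it Step 2: a uniformly generic function.} Let $s,r,Z$ be given by Proposition 1, and let $K$ be the closed ball $|y|\le2$. We first prove:

\smallskip
$(*)$ {\it Given $M,\sigma>0$, there is $\kappa>0$ as follows. If $\|f\|_{C^{r+2}(K)}\le M$, there is a real polynomial $p$ of degree at most $r$, with coefficients bounded by $\sigma$, such that the $r$-jet of $f+p$ stays at distance at least $\kappa$ from $Z$ on $K$.}
\smallskip

Let $f\in C^{r+1}(K)$ be real. Map $(y,\zeta)\in K\times Z$ to the polynomial whose $r$-jet at $y$ is $\zeta$ minus that of $f$. This map is locally Lipschitz. Its image is the set of those $p$ for which the jet of $f+p$ meets $Z$. The algebraic set $Z$ is a finite union of submanifolds of dimension at most $\dim Z$ \cite{BCR}, and $n+\dim Z<\dim J^r$. So the image has measure zero, and some $p$ with coefficients bounded by $\sigma$ avoids it. For that $p$ the distance to $Z$ has a positive lower bound, valid on a $C^{r+1}$ neighbourhood of $f$. The functions in $(*)$ form a relatively compact subset of $C^{r+1}(K)$, so finitely many such neighbourhoods cover them. This proves $(*)$.

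We now construct a function $\phi=\sum_i\beta_ip_i$ on V, where $p_i$ is a polynomial of degree at most $r$ in the chart $i$. Any part of this sum whose polynomials have coefficients bounded by $\sigma$ has norm $\|\cdot\|_k\le C_k\sigma$. Put $M=C_{r+2}$, and start from a small $\sigma_1\le1$, to be fixed below.

Treat the colours $a=1,\dots,\nu$ in turn. In each chart of colour $a$, choose $p_i$ by $(*)$, with $\sigma=\sigma_a$ and with $f$ the sum of the terms of the earlier colours. Let $\kappa_a$ be the resulting bound. The other terms of colour $a$ vanish on the ball $K$ of this chart. Then choose $\sigma_{a+1}\le\sigma_a$ so small that all the later colours together move the $r$-jets by at most $\kappa_a/2$. In the end $\|\phi\|_k\le C_k\sigma_1$. Moreover, in every chart the $r$-jet of $\phi$ stays on $K$ at distance at least $\frac12\min\kappa_a$ from $Z$. None of these numbers depends on $\lambda$.

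Define the global section
\be
S_0\equiv\one+\gamma^\mu\partial_\mu\phi .
\ee
We fix $\sigma_1$ so that $\|S_0-\one\|_0\le\delta/2$ and $|\eta^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi|\le1/2$ in all the charts. By (\ref{nearlyflat}), in each chart $S_0$ differs by $O(\lambda)$, in every $C^k$ norm, from the field $S_\phi$ built with $\gamma_0$. Hence (\ref{exact}) gives
\be\label{approx}
\|Q(S_0)-\Phi\|_k\le C_k\lambda .
\ee

\medskip
{\it Step 3: the right inverse.} Choose an integer $b$ such that $b-1$ bounds both the order of the operator of Lemma 1 and the order of the jets in its coefficients. Consider the $(b-1)$-jets of $(S_\phi,\gamma_0,A_0,0)$ at the points of $K$. By Step 2 and Proposition 1, they lie in a compact set of $s$-free jets that is independent of $i$ and $\lambda$. Fix a compact neighbourhood of this set that consists of $s$-free jets.

By (\ref{nearlyflat}), there is $\tau\in(0,\delta/2]$ such that, for small $\lambda$ and $\|U\|_b\le\tau$, the jets of $(S_0+U,\gamma,A,\cK)$ on $K$ lie in that neighbourhood. Lemma 1 then gives an operator $G_i(S_0+U)$ on each ball $B_2$. Put
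\be
G_UF\equiv\sum_iG_i(S_0+U)(\chi_iF).
\ee
Differential operators do not enlarge supports, so each term extends by zero to V. Therefore $Q'(S_0+U)\,G_UF=\sum_i\chi_iF=F$ whenever $\overline F=F$.

We use two standard inequalities for $C^k$ norms on a ball (\cite{Hormander}, Appendix A). The first is $\|uu'\|_k\le C_k(\|u\|_k\|u'\|_0+\|u\|_0\|u'\|_k)$. The second is $\|f(u)\|_k\le C_k(1+\|u\|_k)$, valid when $f$ is smooth near a fixed compact set containing the values of $u$. With $\cF(U)\equiv Q(S_0+U)-\Phi$ and $\|U\|_b\le\tau$, they give
\begin{gather}
\|G_UF\|_k\le C_k\left(\|F\|_{k+b-1}+\|U\|_{k+b-1}\|F\|_{b-1}\right),\label{tame1}\\
\|\cF(U)\|_k\le C_k\left(1+\|U\|_{k+1}\right),\qquad\|Q(Y)\|_{b-1}\le C\|Y\|_b^2 .\label{tame2}
\end{gather}

\medskip
{\it Step 4: the correction.} By Lemma B (Appendix \ref{Iteration}), there is $e_*>0$, independent of $\lambda$, such that $\|\cF(0)\|_{b-1}\le e_*$ implies the existence of a smooth $U$ with $\cF(U)=0$ and $\|U\|_b\le\tau$. By (\ref{approx}), this applies when $\lambda$ is small. Then $S=S_0+U$ has the stated properties. Q.E.D.

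\subsection{Transforming a Dirac equation to one with a prescribed connection}

\paragraph{Theorem 2.} {\it Consider any Dirac equation (\ref{Dirac}) on a bundle $\E$ over a pseudo-Riemannian manifold $\V$ of dimension at least two. Let $\E'$ be a bundle with an arbitrary connection $D'$, let $S_*:\E'\to\E$ be any isomorphism, and let $0<\delta<1$. Then there is a smooth local similarity $S:\E'\to\E$, defined on the whole of $\V$, through which the given equation is equivalent to the Dirac equation with the connection $D'$ and the coefficient fields (\ref{tilde}). The two Lagrangians are equal at every point. Moreover $|SS_*^{-1}-\one|\le\delta$, and $S$ is homotopic to $S_*$.}

\medskip\noindent{\it Proof.} Identify $\E'$ with E through $S_*$. Apply Theorem 1 to the operator (\ref{P}), with $\Phi=0$. Since $\delta<1$, the endomorphisms $\one+t(S-\one)$, $0\le t\le1$, are invertible at every point. The equality of the Lagrangians follows from (\ref{difference}), and it implies $\cD S=S\cD'$. Q.E.D.

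\paragraph{Theorem 3.} {\it Let $\V$ be a four-dimensional spacetime with a global tetrad field, for instance any non-compact spacetime with a spinor structure. Then every QRD or TRD equation, and in particular every DFW equation, is equivalent on the whole of $\V$ to a TRD--1 equation. It is also equivalent on the whole of $\V$ to a QRD--0 equation and to a TRD--0 equation.}

\medskip\noindent{\it Proof.} The tetrad field gives an isomorphism between $\V\times{\sf C}^4$ and $\mathrm T_{\sf C}\V$. Apply Theorem 2 with the Levi-Civita, trivial or teleparallel connection as $D'$. Q.E.D.

\medskip
The connection $D$ may include an electromagnetic potential, which is then absorbed into the coefficient fields as well.

\subsection{Stationary equations}

A time-dependent similarity need not preserve the spectrum of the Hamiltonian \cite{AR3}, and the Cauchy problem used in Ref.~\cite{AR} gives in general a time-dependent $S$. Because Theorem 1 holds in any dimension and signature, it can be applied to space instead of spacetime.

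\paragraph{Theorem 4.} {\it In Theorem 2, let $\V={\sf R}\times\mathrm M$ with $\dim\mathrm M\ge2$, and let the bundles be pulled back from $\mathrm M$. Suppose that $g,\gamma,A,\Gamma_\mu,\Gamma'_\mu$ and $S_*$ are independent of $t=x^0\in{\sf R}$, and that $g_{00}$ vanishes nowhere. Then $S$ can be taken independent of $t$. If also $g^{00}$ vanishes nowhere, the two Hamiltonians satisfy $\mathrm H'=S^{-1}\mathrm HS$, and $S$ preserves the product $\int_{\mathrm M}\Psi^\dagger A\gamma^0\Psi'\sqrt{|g|}\,\dd x$.}

\medskip\noindent{\it Proof.} Choose the adapted metrics, and thus the norm in Theorem 2, as follows. The spatial block $(g^{jk})$ has determinant $g_{00}/\det(g_{\mu\nu})\ne0$. So it is the inverse of a pseudo-Riemannian metric on M, for which $(\gamma^j,A)$ are coefficient fields. We take metrics adapted to these fields. On time-independent sections, the operator (\ref{P}) has the form (\ref{Pgeneral}) on M. Theorem 1, applied on M, gives a time-independent invertible solution of $Q(S)=0$, with $|SS_*^{-1}-\one|\le\delta$ in that norm.

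If $g^{00}\ne0$, then $\gamma^0$ is invertible and H is defined by $\cD+im=\gamma^0(\partial_t+i\mathrm H)$. Since $S$ commutes with $\partial_t$, the identity $\cD'=S^{-1}\cD S$ gives $\mathrm H'=S^{-1}\mathrm HS$. Finally, $\widetilde A\widetilde\gamma^0=S^\dagger A\gamma^0S$. Q.E.D.

\medskip
When this product is positive definite, the two Hamiltonians are thus unitarily equivalent. Theorems 3 and 4 both apply to the G\"odel metric
\be
\dd s^2=(\dd t+e^x\dd y)^2-\dd x^2-\tfrac12e^{2x}\dd y^2-\dd z^2,
\ee
with the tetrad displayed by this formula. Its DFW equation is therefore globally equivalent to a TRD--1 equation through a time-independent similarity.

\subsection{Limits of the theorems}\label{Limits}

{\it The condition $n\ge2$ is necessary.} On the circle ${\sf R}/2\pi{\sf Z}$ take $N=1$, $\gamma=A=1$, $D=\partial+i/2$ and $D'=\partial$. Equivalence requires $\partial S+iS/2=0$, which has no nonzero periodic solution.

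\medskip
{\it The TRD--1 equation in Theorem 3 cannot always be normal.} Let V be the flat Lorentzian torus ${\sf R}^4/(2\pi{\sf Z})^4$ with the origin removed, so that V is non-compact. Use the tetrad that rotates about the third spatial axis through the angle $t$. The DFW equation has
\be
\gamma^\mu=R^{-1}\gamma^{\natural\mu}R,\qquad\Gamma_\mu=R^{-1}\partial_\mu R,\qquad R=\exp\left(\tfrac t2\gamma^{\natural1}\gamma^{\natural2}\right),
\ee
where $R(t+2\pi)=-R(t)$. The Levi-Civita connection has $\Gamma'_\mu=0$ in the Cartesian frame. If both equations are normal, $\cD S=S\cD'$ means $\cP S=0$, that is, $\gamma^{\natural\mu}\partial_\mu u=0$ with $u=RS$. Hence $\Box u=0$ on ${\sf R}^4\setminus(2\pi{\sf Z})^4$.

Let $u'$ be the smooth solution of $\Box u'=0$ on ${\sf R}^4$ with the same Cauchy data as $u$ at $t=\pi$. The derivation of Kirchhoff's formula by spherical means uses the wave equation only near the light cone of the point considered. So $u=u'$ at each point whose light cone misses the lattice. These points are dense, hence $u'$ extends $u$.

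Now $u'$ is periodic in space and antiperiodic in time. Its Fourier modes have $k_0\in{\sf Z}+\frac12$ and ${\bf k}\in{\sf Z}^3$, and none of them satisfies $k_0^2=|{\bf k}|^2$. Thus $S=0$, which is not invertible.

\section{Conclusion}

The connection in the Dirac Lagrangian can be changed at will, over the whole manifold, by a change of the coefficient fields (Theorem 2). Neither the causal structure nor the signature is an obstacle, and the only topological requirement is that the two bundles be isomorphic. In particular, the four-vector equations with the Levi-Civita connection reproduce every DFW equation globally, with the same Lagrangian and the same current (Theorem 3). In the stationary case they also reproduce its Hamiltonian (Theorem 4).

These statements concern the general equation (\ref{Dirac}). The normal form, which Ref.~\cite{AR} preserves near a slice, has to be given up in some spacetimes (Section \ref{Limits}). The similarity that we construct is close to a given one but varies rapidly, so the extra term in (\ref{Dirac}) need not be small.

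\appendix
\section{Appendix: Adapted metrics and uniform charts}\label{Charts}

Choose a $g$-orthogonal splitting $\mathrm{TV}=\mathrm T_+\oplus\mathrm T_-$ with $\pm g$ positive on $\mathrm T_\pm$. Let $h$ be $g$ with its sign reversed on $\mathrm T_-$. The matrices $\slashed u$, for unit vectors $u$ in $\mathrm T_+$ or in $\mathrm T_-$, generate a compact group at each point. Locally, this is the image of a fixed compact group under a representation that depends smoothly on the point. By averaging, we get a smooth positive Hermitian metric $\langle\,,\rangle$ on E for which each such $\slashed u$ is unitary.

Write $(\psi,\psi')=\langle\psi,a\psi'\rangle$. Since $\slashed u$ is unitary with square $\pm\one$, its adjoint is $\pm\slashed u$. The hermitizing property then gives $a\slashed u=\pm\slashed ua$, so $(a^2)^{1/2}$ commutes with $\slashed u$. For the metric $\langle\psi,(a^2)^{1/2}\psi'\rangle$, the $\slashed u$ are still unitary, and the form $(\,,)$ is represented by the unitary operator $(a^2)^{-1/2}a$. This metric and $h$ are adapted.

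Now fix any adapted metrics and a unitary connection on E. Given a positive function $\varepsilon$, attach to each $X\in\V$ the coordinates
\be\label{chart}
z\mapsto\exp^h_X\left(\varepsilon(X)\,z^\mu u_\mu\right),\qquad|z|<1,
\ee
where $(u_\mu)$ is a basis as in the definition of adapted metrics. As frame field on E, use a unitary basis at $X$, transported along the radial geodesics. The next lemma is a simple version of the known fact that a conformal factor can produce bounded geometry \cite{MN}.

\paragraph{Lemma A.} {\it The smooth function $\varepsilon>0$ can be chosen as follows. The maps (\ref{chart}) are embeddings. In each of them, lengths for $\varepsilon^{-2}h$ and Euclidean lengths agree within a factor $2$. For each $k$, the following are bounded in $C^k$, independently of the charts: the coefficients of $\varepsilon\cP$, the matrices $A$, $A^{-1}$ and $\varepsilon\Phi$, and the changes of coordinates and frames.}

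\medskip\noindent{\it Proof.} Cover V by compact sets $K_j$, $j\ge1$, with compact neighbourhoods $K'_j$ that form a locally finite family. Take $\varepsilon=\sum_lc_l\omega_l$, where $(\omega_l)$ is a locally finite partition of unity with compact supports and $c_l>0$. Each support meets finitely many $K'_j$, and conversely. So, by taking the $c_l$ small, we can make the $C^j$ norm of $\varepsilon$ on $K'_j$ less than any prescribed $\tau_j>0$, for all $j$ at once.

Let $X\in K_j$. For small $\tau_j$, the map (\ref{chart}) is an embedding into $K'_j$. In the unscaled normal coordinates $x=\varepsilon(X)z$, the fields $h,\gamma,A,A^{-1},\cK,\Phi$ have $C^j$ bounds that depend only on $j$. Each derivative with respect to $z$ brings a factor $\varepsilon(X)$. The derivatives of order $k\ge1$ of $\varepsilon/\varepsilon(X)$ with respect to $z$ are $\varepsilon(X)^{k-1}\partial_x^k\varepsilon$. Hence, as $\tau_j\to0$, the following limits hold in $C^j$, uniformly for $X\in K_j$. The metric $\varepsilon^{-2}h$ tends to the Euclidean one. The components of $\varepsilon\gamma$, $A$ and $A^{-1}$ tend to their unitary values at $z=0$. The fields $\varepsilon\cK$ and $\varepsilon\Phi$ tend to zero.

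A chart that meets this one is centred in one of finitely many $K_l$, and the values of $\varepsilon$ at the two centres have a ratio between $1/2$ and $2$ when all the $\tau_l$ are small. By the same scaling, as $\tau_j\to0$ the change of coordinates approaches in $C^j$ a Euclidean motion multiplied by that ratio, and the change of frame approaches a constant unitary matrix.

We can therefore choose the $\tau_j$ so that all the $C^j$ norms attached to $K_j$ are bounded by one constant, independent of $j$. For a given $k$, this covers all $j\ge k$. The finitely many remaining $K_j$ are covered by compactness. Q.E.D.

\section{Appendix: The Nash--Moser iteration}\label{Iteration}

The scheme is the standard one \cite{Nash,SaintRaymond}. We write it out to show that its threshold does not depend on $\lambda$. The notation is that of the proof of Theorem 1.

Let $\varphi$ be a function on ${\sf R}^n$ whose Fourier transform is smooth, compactly supported and equal to $1$ near $0$. For $\theta\ge1$ put $\varphi_\theta(y)=\theta^n\varphi(\theta y)$ and $\Sigma_\theta U=\sum_i\beta_i\,\big(\varphi_\theta*(\chi_iU)\big)$, the convolution being taken in the chart $i$. The usual smoothing and interpolation inequalities (\cite{Hormander}, Appendix A) give, for $k\le l$,
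\begin{gather}
\|\Sigma_\theta U\|_l\le C_l\,\theta^{l-k}\|U\|_k,\qquad\|U-\Sigma_\theta U\|_k\le C_l\,\theta^{k-l}\|U\|_l,\label{smoothing}\\
\|U\|_k^2\le C_k\|U\|_0\|U\|_{2k}.\label{interpolation}
\end{gather}
The constants are independent of $\lambda$, because the overlaps and the transition maps are uniformly bounded.

\paragraph{Lemma B.} {\it There is $e_*>0$, depending only on $b$, $\tau$ and the constants in (\ref{tame1}), (\ref{tame2}) and (\ref{smoothing}), with the following property. If $\|\cF(0)\|_{b-1}\le e_*$, then $\cF(U)=0$ has a smooth solution with $\|U\|_b\le\tau$.}

\medskip\noindent{\it Proof.} Take $\theta_0\ge2$ and $U_0=0$, and define
\be
Y_j=-G_{U_j}\cF(U_j),\qquad U_{j+1}=U_j+\Sigma_{\theta_j}Y_j,\qquad\theta_{j+1}=\theta_j^{3/2}.
\ee
Since $\overline{\cF(U_j)}=\cF(U_j)$ and $Q$ is quadratic,
\be
\cF(U_{j+1})=Q'(S_0+U_j)\left(\Sigma_{\theta_j}Y_j-Y_j\right)+Q(\Sigma_{\theta_j}Y_j).
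\ee
Put $e_j=\|\cF(U_j)\|_{b-1}$ and $N_{j,k}=1+\|U_j\|_{k+b}$. As long as $\|U_j\|_b\le\tau$, (\ref{tame1}) and (\ref{tame2}) give $\|Y_j\|_0\le Ce_j$ and $\|Y_j\|_k\le C_kN_{j,k}$. Also $\|Q'(S_0+U_j)Y\|_{b-1}\le C\|Y\|_b$. Hence, by (\ref{smoothing}),
\begin{align}
N_{j+1,k}&\le C_k\,\theta_j^{b}N_{j,k},\label{N}\\
e_{j+1}&\le C\theta_j^{-13b}N_{j,14b}+C\theta_j^{2b}e_j^2,\label{e}\\
\|U_{j+1}-U_j\|_b&\le C\theta_j^be_j .\label{step}
\end{align}

Set $e_*=\theta_0^{-6b}$. We claim that, if $\theta_0$ is large enough, then for all $j$
\be
\|U_j\|_b\le\tau,\qquad e_j\le\theta_j^{-6b},\qquad N_{j,14b}\le\theta_j^{3b}.
\ee
This holds for $j=0$. Suppose that it holds up to $j$. Then (\ref{N}) gives $N_{j+1,14b}\le C\theta_j^{4b}\le\theta_j^{9b/2}=\theta_{j+1}^{3b}$. Next, (\ref{e}) gives $e_{j+1}\le2C\theta_j^{-10b}\le\theta_j^{-9b}=\theta_{j+1}^{-6b}$. Finally, (\ref{step}) gives $\|U_{j+1}\|_b\le C\sum_l\theta_l^{-5b}\le\tau$. This proves the claim.

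It remains to prove smoothness. Fix any $k$. By (\ref{N}), each step multiplies $N_{j,k}\theta_j^{-3b}$ by at most $C_k\theta_j^{-b/2}$, which is less than $1$ for large $j$. So $N_{j,k}=O(\theta_j^{3b})$ for every $k$. It follows that $\|U_{j+1}-U_j\|_{2k}=O(\theta_j^{3b})$, while $\|U_{j+1}-U_j\|_0=O(\theta_j^{-6b})$. By (\ref{interpolation}), $\|U_{j+1}-U_j\|_k=O(\theta_j^{-3b/2})$, which is summable. Thus $U_j$ converges in every norm to a smooth $U$, and $\cF(U)=0$ because $e_j\to0$. Q.E.D.

\end{document}
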